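# Tiling by rectangles and horizontal strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Prasolov and M. Skopenkov used alternating-current circuits to show that the side ratio of a tiled rectangle is a homogeneous positive real function of the ratios of the tiles. We prove this theorem in a few lines by cutting the rectangle into horizontal strips. We also give short self-contained proofs of their two criteria:

- for tiling a rectangle by similar copies of itself, at least one of them rotated;
- for tiling a generic polygon by squares.

The second proof avoids the inverse theory of planar electrical networks.

## 1. Introduction

The arithmetic of tilings by rectangles begins with a theorem of M. Dehn.

**Theorem 1.1** [5]. *The rectangles that admit a tiling by squares are exactly those with commensurable sides.*

All tilings below are finite, and all sides are horizontal or vertical. The *ratio* of a rectangle is its width divided by its height. Dehn also showed that the ratio of a tiled rectangle is a rational expression in the ratios of the tiles. The main theorem of Prasolov and Skopenkov restricts this expression.

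**Theorem 1.2** [13, Theorem 1.3]. *Let a rectangle of ratio $c$ be tiled by rectangles whose ratios are among $c_1,\dots,c_n$. Then there is a function $C\in\mathbb Q(z_1,\dots,z_n)$ such that*

1. $C(c_1,\dots,c_n)=c$;
2. $C(tz_1,\dots,tz_n)=t\,C(z_1,\dots,z_n)$;
3. $\operatorname{Re}C(z_1,\dots,z_n)>0$ *whenever* $\operatorname{Re}z_1,\dots,\operatorname{Re}z_n>0$.

The proof in [13], the only one we know, turns the tiling into an electrical network as in [2]. It then establishes unique solvability of the Kirchhoff equations, an energy conservation law, and the properties of conductance.

We use one geometric fact: the widths of the tiles along a horizontal line add up to the width of the rectangle. This is a symmetric linear system for the heights of the horizontal strips, and $1/C$ is the sum of the entries of the inverse matrix. Positivity comes from a sum of squares, which corresponds to the dissipated energy in [13]. Here it is read off the matrix, so the network and its theory are not needed.

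P. Perrier [12] recently used strips in both directions to bound denominators in tilings by squares. For ratios in a quadratic field, F. Sharov [14] gave an elementary treatment using generalized areas.

Strips also handle tilings by similar rectangles. Put
$$[a_1,\dots,a_m]=a_1+\cfrac1{a_2+\dots+\cfrac1{a_m}}.$$
The *conjugates* of an algebraic number are the complex roots of its minimal polynomial. The next result is due to C. Freiling and D. Rinne, and to M. Laczkovich and G. Szekeres.

**Theorem 1.3** [8, 10]. *For $c>0$ the following are equivalent:*

1. *rectangles of ratios $c$ and $1/c$ tile a square;*
2. *$c$ is algebraic and all its conjugates have positive real part;*
3. *$[d_1c,\dots,d_mc]=1$ for some positive rationals $d_1,\dots,d_m$.*

Prasolov and Skopenkov found the following companion.

**Theorem 1.4** [13, Theorem 1.6]. *For $c>0$ the following are equivalent:*

1. *rectangles of ratios $c$ and $1/c$ tile a rectangle of ratio $c$, with the ratio $1/c$ actually occurring;*
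2. *$c^2$ is algebraic and all its other conjugates are negative real numbers;*
3. *$[d_1c,\dots,d_mc]=1/c$ for some positive rationals $d_1,\dots,d_m$.*

In [13] the implication (1)⇒(2) uses strict monotonicity of conductance and a perturbation in two complex variables. We replace both by the single identity (3.2). For (2)⇒(3), the classical Lemma 2.2 replaces the five-part Foster–Cauer lemma used there.

In §2 we prove two lemmas, and in §3 we deduce Theorems 1.2–1.4. The whole proof of the main theorem is §2.1 together with §3.1. Sections 4–6 are independent of these and treat the criterion for polygons.

## 2. Main ideas

### 2.1. Strips

Consider a tiling as in Theorem 1.2, scaled so that the rectangle has height $1$ and width $c$. For each tile $T$ choose an index $j$ such that $T$ has ratio $c_j$, and write $c_T=c_j$, $z_T=z_j$.

The lines through the top sides of the tiles cut the rectangle into *strips*, numbered $1,\dots,N$ from the bottom. The bottom side of a tile lies on the bottom of the rectangle or overlaps a top side. So each tile *crosses* some consecutive strips completely and misses the interiors of the others.

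Let $h$ be the column of the heights of the strips, and $\mathbf 1$ the column of ones. For $x\in\mathbb C^N$ let $x^*$ be the conjugate transpose, and let $x(T)$ be the sum of $x_k$ over the strips $k$ crossed by $T$. Define a symmetric matrix $M(z)=M(z_1,\dots,z_n)$ by
$$M(z)_{kl}=\sum_{T\text{ crosses both }k\text{ and }l}z_T .$$

**Lemma 2.1.**

1. $M(c_1,\dots,c_n)\,h=c\mathbf 1$ *and* $\mathbf 1^{\top}h=1$.
2. $x^*M(z)x=\sum_T z_T|x(T)|^2$.
3. *If $x\ne0$, then $x(T)\ne0$ for some tile $T$.*

*Proof.* By definition,
$$(M(z)x)_k=\sum_{T\text{ crosses }k}z_T\,x(T).$$

(1) The tile $T$ has width $c_Th(T)$. The widths of the tiles crossing a strip add up to $c$, and the heights of the strips add up to $1$.

(2) Multiply the displayed formula by $\bar x_k$ and sum over $k$.

(3) As in [12], take the least $k$ with $x_k\ne0$ and a tile $T$ whose top side lies on the top of strip $k$. Then $x(T)=x_k$. ∎

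### 2.2. Continued fractions

This subsection serves only the implications (2)⇒(3) of Theorems 1.3 and 1.4. Call a polynomial *stable* if all its roots have negative real part. The following lemma is classical [15], and the continuity argument follows G. Meinsma [11].

**Lemma 2.2.** *Let $f\in\mathbb Q[z]$ be stable of degree $m\ge1$. Write $f=f_0+f_1$, where $f_0$ consists of the terms of degrees $m,m-2,\dots$. Then $f_0/f_1=[d_1z,\dots,d_mz]$ for some positive rationals $d_1,\dots,d_m$.*

*Proof.* We may assume $f$ monic. Its monic irreducible real factors have positive coefficients, hence so does $f$. Let $d_1>0$ be the ratio of the leading coefficients of $f_0$ and $f_1$. If $m=1$, then $f_0/f_1=d_1z$.

For $m>1$ consider
$$F_\lambda=(f_0-\lambda zf_1)+f_1,\qquad 0\le\lambda\le d_1 .$$
On the imaginary axis one of the two summands is real and the other is imaginary. A root of $F_\lambda$ on this axis would therefore be a common root of $f_0$ and $f_1$, contrary to the stability of $f$.

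For $\lambda<d_1$ the degree remains $m$, so the roots move continuously and $F_\lambda$ remains stable. Each root of $F_{d_1}$ is a limit of roots of these polynomials and is not on the axis. Thus $F_{d_1}$ is stable, of degree $m-1$. By induction $f_1/(f_0-d_1zf_1)=[d_2z,\dots,d_mz]$, and the lemma follows. ∎

## 3. Proof of main results

### 3.1. Proof of Theorem 1.2

Let all $\operatorname{Re}z_j>0$. By Lemma 2.1(2),(3), we have $\operatorname{Re}\,x^*M(z)x>0$ for $x\neq0$. Hence $M(z)$ is invertible. Put
$$x=M(z)^{-1}\mathbf 1,\qquad R(z)=\mathbf 1^{\top}x .$$
The entries of $M(z)$ are linear forms with integer coefficients, so $R$ belongs to $\mathbb Q(z_1,\dots,z_n)$ and is homogeneous of degree $-1$. Its real part is positive, because
$$\overline{R(z)}=x^*\mathbf 1=x^*M(z)x .$$
At $z=(c_1,\dots,c_n)$, Lemma 2.1(1) gives $x=h/c$ and $R=1/c$. Thus $C=1/R$ has all the required properties. ∎

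### 3.2. Proof of Theorem 1.3

Passing to conjugates and using Lemma 2.2 are ideas from the earlier proofs [7, 8, 10]. The construction in the last step is the standard one.

(1)⇒(2). By Lemma 2.1(1), $M(c,1/c)h=\mathbf 1$ and $\mathbf 1^\top h=1$. The matrix is invertible by §3.1, so $h$ has entries in $\mathbb Q(c)$. Take any field embedding $\sigma\colon\mathbb Q(c)\to\mathbb C$, and put $s=\sigma(c)$, $g=\sigma(h)$. Applying $\sigma$ to both equations, we get
$$1=g^*\mathbf 1=g^*M(s,1/s)g=\alpha s+\beta/s,$$
where $\alpha,\beta\ge0$ by Lemma 2.1(2). Hence $\operatorname{Re}s>0$. A transcendental $c$ would allow $s=-c$. So $c$ is algebraic, and $s$ can be any of its conjugates.

(2)⇒(3). Let $p$ be the minimal polynomial of $c$. Then $f(z)=p(-z)$ is stable, and $f(-c)=0$ means $f_0(c)=f_1(c)$. Substitute $z=c$ in Lemma 2.2.

(3)⇒(1). Consider the set of ratios of the rectangles tilable with ratios $c$ and $1/c$. It is closed under:

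- multiplication by positive rationals (form an array of copies);
- addition (place two rectangles of equal height side by side);
- inversion (reflect in the line $y=x$).

So it contains $[d_1c,\dots,d_mc]$. ∎

### 3.3. Proof of Theorem 1.4

Put $t=c^2$.

(1)⇒(2). Reflect the tiling in the line $y=x$ and stretch it horizontally by the factor $c$. We get a square tiled with ratios $1$ and $t$, the latter occurring. Write its matrix as $M(z_1,z_2)=z_1A+z_2B$. By Lemma 2.1(2), the integer symmetric matrices $A,B$ are positive semidefinite and $h^\top Bh>0$.

As before, $h$ has entries in $\mathbb Q(t)$. Take any embedding $\sigma\colon\mathbb Q(t)\to\mathbb C$ with $s=\sigma(t)\ne t$, and put $g=\sigma(h)$. Then
$$(A+tB)h=\mathbf 1=(A+sB)g,\qquad \mathbf 1^\top h=\mathbf 1^\top g=1. \tag{3.1}$$
Therefore $h^\top(A+tB)g=1=h^\top(A+sB)g$. It follows that $h^\top Bg=0$, and so $g^*Bh=0$ too. By (3.1) we also have $A(g-h)+sBg-tBh=0$. Multiplying by $(g-h)^*$ gives
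$$(g-h)^*A(g-h)+s\,g^*Bg+t\,h^\top Bh=0. \tag{3.2}$$
The first term is nonnegative, the last is positive, and $g^*Bg\ge0$. Hence $s$ is a negative real number. A transcendental $t$ would allow $s=t+1$. So $t$ is algebraic, and $s$ can be any other conjugate of it.

(2)⇒(3). Let $p$ be the monic minimal polynomial of $t$, with roots $t=t_1>t_2>\dots>t_n$. As in [13] we interlace the roots, choosing positive rationals $a_k$ with
$$t_1>-a_1>t_2>-a_2>\dots>t_n>-a_n .$$
Put $q(y)=\prod_k(y+a_k)$. Then
$$1-\frac{p(y)}{q(y)}=\sum_k\frac{\alpha_k}{y+a_k},\qquad \alpha_k=-\frac{p(-a_k)}{q'(-a_k)}>0,$$
because $p(-a_k)$ has sign $(-1)^k$ and $q'(-a_k)$ has sign $(-1)^{k-1}$. For $f_0=q(z^2)$ and $f_1=z\,(q(z^2)-p(z^2))$ we obtain an expansion of Foster's type [6]:
$$\frac{f_1(z)}{f_0(z)}=\sum_k\frac{\alpha_k}{z+a_k/z}.$$

For $\operatorname{Re}z>0$ we have $f_0\neq0$ and $\operatorname{Re}(f_1/f_0)>0$, so $f_0+f_1\ne0$. On the imaginary axis $f_0$ is real and $f_1$ is imaginary, and they have no common root. Thus $f_0+f_1$ is stable. Since $f_0(c)/f_1(c)=1/c$, Lemma 2.2 gives (3).

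(3)⇒(1). The construction of §3.2 tiles a rectangle of ratio $[d_1c,\dots,d_mc]=1/c$. The summand $d_1c$ contributes tiles of ratio $c$. Reflect this tiling in the line $y=x$. ∎

## 4. Variations

We turn to tilings of polygons by squares. Let $\Pi$ be a simple polygon with horizontal and vertical sides. Number its horizontal sides $1,\dots,b$ counterclockwise. Let $U_v$ be the ordinate of side $v$. Let $I_v$ be its length, taken with a plus sign if $\Pi$ is locally below the side and with a minus sign otherwise. The polygon is *generic* if the numbers $U_v$ are distinct.

Place the indices $1,\dots,b$ on a circle. Sequences $P=(p_1,\dots,p_k)$ and $Q=(q_1,\dots,q_k)$ form a *circular pair* if $p_1,\dots,p_k,q_k,\dots,q_1$ are distinct and in cyclic order. The corresponding *circular minor* of a $b\times b$ matrix $C$ is
$$\Delta(P,Q)=\det(-C_{PQ}),\qquad C_{PQ}=(C_{p_iq_j})_{i,j=1}^k .$$
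Let $\Omega_b$ consist of the real symmetric $b\times b$ matrices with zero row sums and nonnegative circular minors. Such matrices have nonpositive entries off the diagonal and nonnegative entries on it.

**Theorem 4.1** [13, Theorem 4.3]. *For a generic polygon $\Pi$ the following are equivalent:*

1. *$\Pi$ admits a tiling by squares;*
2. *$I=CU$ for some rational matrix $C\in\Omega_b$.*

The case $b=3$ is due to R. Kenyon [9]. The proof in [13] relies on two deep results from the theory developed in [3, 4]. The first identifies $\Omega_b$ with the set of responses of planar networks. The second recovers the conductances of a minimal network rationally from its response.

We use neither result. From [4] we keep the idea of removing one boundary edge or boundary spike at a time, each removal being a rank-one change of $C$. A maximal rank argument (Lemma 5.2) shows directly where such a change can be made.

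## 5. Further ideas

### 5.1. Vanishing minors

The *gaps* of a circular pair are the open arcs from $p_k$ to $q_k$ and from $q_1$ to $p_1$. Exchanging $P$ with $Q$ and reversing both gives a circular pair with the same minor when $C$ is symmetric; we call this *swapping*. Notation such as $Q-q'+q$ means deletion and insertion respecting the cyclic order. Vectors indexed by $P$ or $Q$ are extended by zeros to $\mathbb R^b$.

The first lemma is a circular version of the "shadow" property of totally nonnegative matrices, cf. [1].

**Lemma 5.1.** *Let $C\in\Omega_b$, and let $(P,Q)$ be a circular pair such that $C_{PQ}$ has corank one. Suppose that $\lambda^\top C_{PQ}=0$ and $C_{PQ}\mu=0$, where $\lambda\in\mathbb R^P$ and $\mu\in\mathbb R^Q$ have no zero entries. Put $f=C\lambda$ and $g=C\mu$. Then:*

1. *$f$ vanishes on the closed arc from $q_k$ to $q_1$, and $g$ vanishes on the closed arc from $p_1$ to $p_k$;*
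2. *if $p\ne q$ lie in the same gap and $p$ is the one closer to $P$ along it, then $g_pf_q=0$.*

*Proof.* Let $X=-C_{PQ}$. The adjugate of $X$ is a nonzero multiple of $\mu\lambda^\top$. Its $(j,i)$ entry is $(-1)^{i+j}\Delta(P-p_i,Q-q_j)$, an empty minor being $1$. So after rescaling we may assume
$$\operatorname{adj}X=\mu\lambda^\top,\qquad (-1)^i\lambda_{p_i}>0,\qquad(-1)^j\mu_{q_j}>0 .$$
Replacing column $j$ of $X$ by the column $-C_{Pq}$ then gives the determinant $-\mu_{q_j}f_q$.

(1) By assumption $f$ vanishes on $Q$. If $q$ lies between $q_{j+1}$ and $q_j$, then reordering the columns gives
$$\Delta(P,Q-q_1+q)=(-1)^{j-1}|\mu_{q_1}|f_q,\qquad \Delta(P,Q-q_k+q)=(-1)^{j}|\mu_{q_k}|f_q .$$
Both minors are nonnegative, so $f_q=0$. The claim for $g$ follows by swapping.

(2) After swapping if necessary, the gap is the one from $q_1$ to $p_1$. Then $\Delta(P,Q-q_1+q)=|\mu_{q_1}|f_q$, so $f_q\ge0$. Likewise $g_p\ge0$. On the other hand, since $\det X=0$,
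$$0\le\Delta(P+p,Q+q)=-C_{pQ}(\operatorname{adj}X)\,C_{Pq}=-g_pf_q .$$
Hence $g_pf_q=0$. ∎

Let $e_1,\dots,e_b$ be the standard basis of $\mathbb R^b$.

**Lemma 5.2.** *For each $C\in\Omega_b$ there is a vector $w$ of the form $Ce_i$ or $e_i-e_{i+1}$ such that every circular minor vanishing for $C$ also vanishes for all the matrices $C+\rho ww^\top$, $\rho\in\mathbb R$.*

*Proof.* Let $r$ be the largest rank of the submatrices $C_{\{1,\dots,i\},\{i+1,\dots,b\}}$, where empty matrices have rank $0$.

*Case 1:* for some $i$ the sets $A=\{1,\dots,i-1\}$ and $B=\{i+1,\dots,b\}$ satisfy $\operatorname{rank}C_{AB}=r$. Put $w=Ce_i$. Adjoining row $i$ to $C_{AB}$ does not raise the rank, and neither does adjoining column $i$.

*Case 2:* there is no such $i$. Then $r>0$. Choose $A=\{1,\dots,i\}$ and $B=\{i+1,\dots,b\}$ with $\operatorname{rank}C_{AB}=r$, and put $w=e_i-e_{i+1}$. Deleting row $i$ from $C_{AB}$ lowers the rank, and so does deleting column $i+1$.

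In both cases these rank statements give:

(∗) *If $\nu$ is supported in one of $A,B$ and $C\nu$ vanishes on the other, then $\nu^\top w=0$.*

Suppose the lemma fails for this $w$. Take a smallest circular pair such that $C_{PQ}$ is singular but $(C+\rho ww^\top)_{PQ}$ is nonsingular for some $\rho$. Then $C_{PQ}$ has corank one, and its left and right kernel vectors satisfy $\lambda^\top w\ne0$ and $\mu^\top w\ne0$.

Suppose $\lambda_p=0$ for some $p\in P$. Then all the minors $\Delta(P-p,Q-q)$ vanish for $C$. By expansion along row $p$, one of them does not vanish for $C+\rho ww^\top$, which contradicts minimality. The same argument applies to $\mu$. So Lemma 5.1 applies to $f=C\lambda$ and $g=C\mu$.

In Case 1 we have $f_i=\lambda^\top w\neq0$ and $g_i=\mu^\top w\neq0$, so $i$ lies in a gap by Lemma 5.1(1). In Case 2 each of $P,Q$ contains one of $i,i+1$. In either case, after swapping if necessary, all of $Q$ precedes all of $P$ in the list
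$$i+1,\ \dots,\ b,\ 1,\ \dots,\ i .$$
In this list $f$ vanishes from the beginning through the last element of $Q$, and $g$ vanishes from the first element of $P$ through the end of $A$. This follows from Lemma 5.1(1), supplemented in Case 1 by Lemma 5.1(2) with $p=i$ or $q=i$.

By (∗) applied to $\lambda$, some $q\in B$ satisfies $q\in P$ or $f_q\ne0$. Either way $q$ comes after $Q$. By (∗) applied to $\mu$, some $p\in A$ satisfies $p\in Q$ or $g_p\ne0$. Either way $p$ comes before $P$. Since $B$ precedes $A$, the order is $Q,q,p,P$. Hence $q\notin P$ and $p\notin Q$, so $g_pf_q\ne0$. This contradicts Lemma 5.1(2). ∎

### 5.2. Winding numbers

For a real number $a$, let $X_a$ and $Y_a$ be the indicator functions of the half-planes with abscissa less than $a$ and ordinate less than $a$, respectively. A *block* is a function
$$(Y_y-Y_{y'})(X_x-X_{x'}),\qquad\text{where } x-x'=a(y-y')\text{ for some rational }a\ge0 .$$
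It is either zero or the indicator of a half-open rectangle of rational ratio.

For $x,U\in\mathbb R^b$, with indices taken modulo $b$, put
$$\chi(x,U)=\sum_{v=1}^b Y_{U_v}\,(X_{x_v}-X_{x_{v+1}}).$$
Consider the closed rectilinear curve whose $v$-th horizontal side goes from $x_v$ to $x_{v+1}$ at height $U_v$. At a point in general position, $\chi$ counts the signed crossings of this curve with the upward ray. So it is the winding number of the curve.

**Lemma 5.3.** *Let $b\ge2$, let $C\in\Omega_b$ be rational, and let $x_v-x_{v+1}=(CU)_v$ for all $v$. Then $\chi(x,U)$ is a finite sum of blocks.*

*Proof.* We use induction on $b$ and, for fixed $b$, on the number of nonzero circular minors. For $b=2$ the function $\chi$ is a block with $a=-C_{12}$. Let $b\ge3$.

*Suppose some row $i$ has at most one nonzero off-diagonal entry.* Shift the indices cyclically so that this entry is $C_{i1}$, or so that $i=2$ if there is none. For $1<p<i<q\le b$ we have $C_{1i}<0$ and
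$$0\le\Delta((1,p),(q,i))=-C_{1i}C_{pq},$$
whence $C_{pq}=0$. So no nonzero entry links two of the intervals $\{2,\dots,i-1\}$, $\{i\}$, $\{i+1,\dots,b\}$. At least two of these intervals are nonempty.

For each nonempty one, $J=\{j,\dots,l\}$, restrict $C$ to the indices $\{1\}\cup J$ and adjust the $(1,1)$ entry to make the row sums zero. The resulting smaller matrix satisfies the hypotheses with the abscissas $(x_{l+1},x_j,\dots,x_l)$ and the ordinates $(U_1,U_j,\dots,U_l)$. Its function $\chi$ is
$$\sum_{v\in J}(Y_{U_v}-Y_{U_1})(X_{x_v}-X_{x_{v+1}}).$$
These functions add up to $\chi(x,U)$, and induction applies to each.

*Suppose now that every row has at least two nonzero off-diagonal entries.* Take $w$ from Lemma 5.2 and put
$$C'=\begin{cases}C-\rho ww^\top,& w=e_i-e_{i+1},\\ C+\rho ww^\top,& w=Ce_i.\end{cases}$$
This matrix is symmetric with zero row sums. Its circular minors are affine functions of $\rho$ with rational coefficients, and those vanishing at $\rho=0$ vanish identically.

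At least one minor strictly decreases. In the first case it is $-C'_{i,i+1}$. In the second it is $-C'_{pq}$, for distinct $p,q\neq i$ with $C_{ip}C_{iq}>0$. Let $\rho>0$ be the first value at which a new minor vanishes. Then $\rho$ is rational, $C'\in\Omega_b$, and $C'$ has fewer nonzero circular minors than $C$.

If $w=e_i-e_{i+1}$, change only $x_{i+1}$, to $x'_{i+1}=x_{i+1}+\rho(U_i-U_{i+1})$. Then $C',x',U$ satisfy the hypotheses, and
$$\chi(x,U)-\chi(x',U)=(Y_{U_i}-Y_{U_{i+1}})(X_{x'_{i+1}}-X_{x_{i+1}})$$
is a block with $a=\rho$.

If $w=Ce_i$, put $a=C_{ii}+1/\rho>0$ and change only $U_i$, to $U_i'=U_i-(x_i-x_{i+1})/a$. We have $C'U=CU+\rho(x_i-x_{i+1})w$ and $C'e_i=\rho aw$, so $C'U'=CU$. Thus $C',x,U'$ satisfy the hypotheses, and
$$\chi(x,U)-\chi(x,U')=(Y_{U_i}-Y_{U'_i})(X_{x_i}-X_{x_{i+1}})$$
is a block. In both cases induction finishes the proof. ∎

## 6. Proof of variations

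*Proof of Theorem 4.1.* (2)⇒(1). Traverse $\partial\Pi$ counterclockwise, and let side $v$ start at abscissa $x_v$. Then $x_v-x_{v+1}=I_v=(CU)_v$, and $\chi(x,U)$ is the indicator of $\Pi$ outside finitely many lines. By Lemma 5.3 it is a sum of indicators of rectangles of rational ratio. These rectangles therefore tile $\Pi$, and each of them can be cut into squares.

(1)⇒(2). This direction is classical. We combine the matrix of [2] with the path expansion of [4, Lemma 4.1].

A *cut* is a connected component of the union of the horizontal sides of the squares. Since $\Pi$ is generic, its horizontal sides lie in distinct cuts, which we label by $S=\{1,\dots,b\}$. Let $W$ be the set of the other cuts, and let $y$ be the vector of the ordinates of all cuts. If $T^+$ and $T^-$ denote the cuts containing the top and the bottom of a square $T$, put
$$K=\sum_T(e_{T^+}-e_{T^-})(e_{T^+}-e_{T^-})^\top .$$
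Then $K\mathbf 1=0$. The entry $(Ky)_v$ is the total width of the squares just below the cut $v$ minus that of the squares just above it. So it equals $I_v$ for $v\in S$ and $0$ for $v\in W$.

The submatrix $K_{WW}$ is positive definite, because climbing through squares leads from any cut of $W$ to a cut of $S$. Hence
$$C=K_{SS}-K_{SW}K_{WW}^{-1}K_{WS}$$
is a rational symmetric matrix with $C\mathbf 1=0$ and $CU=I$. For a circular pair of size $k$, Schur's formula gives
$$\Delta(P,Q)\det K_{WW}=(-1)^k\det K_{P\cup W,\,Q\cup W},$$
where $W$ is listed last.

A nonzero term of the determinant on the right corresponds to a bijection $P\cup W\to Q\cup W$. Iterating it from $p_1,\dots,p_k$ gives $k$ disjoint paths of cuts ending in $Q$, in which consecutive cuts are joined by a square. Following the cuts and the vertical midlines of these squares, we get disjoint curves in $\Pi$. The ends of disjoint curves in a disc cannot interlace on its boundary, so the path from $p_j$ ends at $q_j$.

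Identify row $p_j$ with column $q_j$. A path of $\ell$ steps then becomes a cycle of sign $(-1)^{\ell-1}$ carrying $\ell$ negative entries, so it contributes a negative factor. With the $k$ paths fixed, the remaining signed factors sum to a principal minor of $K_{WW}$, which is positive. Hence $\Delta(P,Q)\ge0$, and $C\in\Omega_b$. ∎
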